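\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Wd}{\dot{\mathrm{W}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Etop}{\mathfrak{E}^{s,p}_{\mathrm{top}}}
\newcommand{\Edisp}{\mathfrak{E}^{s,p}_{\mathrm{disp}}}
\newcommand{\Ehet}{\mathfrak{E}^{s,p}_{\mathrm{het}}}

\title[The distance between homotopy classes]{Heterotopic energy and the distance between homotopy classes of critical Sobolev mappings}
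\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D15 (46E35, 46T10, 58E20)}

\begin{document}

\begin{abstract}
We compute the Hausdorff distance between two homotopy classes in the critical Sobolev space $\W^{s,p}(\M,\N)$, where $sp=\dim\M$ and $1<p<\infty$, for arbitrary closed manifolds. Its $p$-th power is the disparity energy, the least energy of a bubble that turns one class into the other. The same quantity is the gap between the heterotopic and the Sobolev energies. For self-maps of spheres, this answers two questions of Brezis, Mironescu and Shafrir in every dimension and for every $p>1$. For self-maps of the circle and $s\ge 1/4$, we find the exact value by proving that Blaschke products minimize the energy in every degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M\subset\R^\mu$ and $\N\subset\R^\nu$ be compact connected smooth submanifolds without boundary, with $m=\dim\M\ge1$, and let
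\[
1<p<\infty,\qquad s=m/p .
\]
Every mapping in the critical Sobolev space $\W^{s,p}(\M,\N)$ has a homotopy class, although it need not be continuous \cite{BN}. We study the \emph{directed distance} between two classes $\alpha$ and $\beta$,
\[
\Dist(\alpha,\beta)\coloneqq\sup_{f\in\alpha}\,\inf_{g\in\beta}\,[f-g],
\]
where $f$ and $g$ are Sobolev mappings. Writing $s=k+\theta$ with $k$ an integer and $0\le\theta<1$, the seminorm is
\begin{equation}\label{eq:seminorm}
[u]^p\coloneqq\int_\M|\D^ku|^p\quad\text{if }\theta=0,\qquad
[u]^p\coloneqq\iint_{\M\times\M}\frac{|\D^ku(x)-\D^ku(y)|^p}{|x-y|^{m+\theta p}}\dif x\dif y\quad\text{if }\theta>0,
\end{equation}
where the tangential gradient $\D$ acts componentwise and the norms are Euclidean. We use the same notation on $\R^m$, where the seminorm is invariant under dilations.

Distances between homotopy classes were first studied by Rubinstein and Shafrir \cite{RS} and by Levi and Shafrir \cite{LS}. The directed distance was introduced for $\M=\N=\Sp^m$ by Brezis, Mironescu and Shafrir, who asked two questions \cite[Open Problems 1 and 2]{BMS}. Is the distance between the degrees $d_1$ and $d_2$ symmetric, or even a function of $|d_1-d_2|$? Is it bounded from below by $c\,|d_1-d_2|^{1/p}$? The answers are positive when $m=1$ \cite{BMS,Sh}. Frank and Ivanisvili \cite{FI} recently proved that they are positive when $s=1$, which also solved Problem 5.9 in Brezis's list \cite{Br}. Their proof relies on the heterotopic energy of Detaille and Van Schaftingen \cite{DVS}, whose theory concerns $s=1$, and on the symmetries of the target sphere.

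We determine the distance for all manifolds and all exponents $p>1$. The \emph{topological energy} of $\sigma\in\pi_m(\N,b)$ is
\[
\Etop(\sigma)\coloneqq\inf\bigl\{[\omega]^p \bigm| \omega\in C^\infty(\R^m,\N)\text{ is constant near infinity and freely homotopic to }\sigma\bigr\}.
\]
Given a continuous map $u\in\alpha$, a point $a\in\M$ and $\sigma\in\pi_m(\N,u(a))$, let $u\#\sigma$ be obtained by making $u$ constant near $a$ and inserting there a representative of $\sigma$. The \emph{disparity energy} is
\[
\Edisp(\alpha,\beta)\coloneqq\inf\bigl\{\Etop(\sigma)\bigm| u\#\sigma\in\beta\bigr\}\in[0,\infty].
\]
It does not depend on $u$ and $a$ (see \S\ref{sec:disp}). For $s=1$, these are the energies of \cite{DVS}.

\begin{theorem}\label{thm:main}
For all homotopy classes $\alpha$ and $\beta$ of mappings from $\M$ to $\N$,
\[
\Dist(\alpha,\beta)^p=\Edisp(\alpha,\beta).
\]
In particular, $\Dist$ is symmetric, and is thus the Hausdorff distance. It is finite if and only if $\alpha$ and $\beta$ have homotopic restrictions to the $(m-1)$-dimensional skeleton of a triangulation of $\M$.
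\end{theorem}

Nothing is assumed on the topology of the manifolds, nor on the way $\N$ is embedded. For spheres, both questions of \cite{BMS} have a positive answer.

\begin{corollary}[Self-maps of spheres]\label{cor:spheres}
If $\M=\N=\Sp^m$, then $\Dist(d_1,d_2)^p=\Etop(|d_1-d_2|)$ for all $d_1,d_2\in\mathbb Z$, and
\[
c\,|d_1-d_2|^{1/p}\le\Dist(d_1,d_2)\le C\,|d_1-d_2|^{1/p},
\]
with positive constants depending only on $m$ and $p$.
\end{corollary}

When $s=1$, the disparity energy depends only on the Riemannian metrics. So does therefore the distance, although it is defined through the difference $f-g$ in the ambient space. Each computation of a topological energy now gives a distance. For instance, Rivi\`ere's estimates \cite{Ri} and the minimality of the Hopf fibration, proved by Wang and Zhang \cite{WZ}, give the following.

\begin{corollary}[Hopf classes]\label{cor:hopf}
In $\W^{1,3}(\Sp^3,\Sp^2)$, the distance between the classes with Hopf invariants $d_1$ and $d_2$ is comparable to $|d_1-d_2|^{1/4}$. If $|d_1-d_2|=1$, it is equal to $(32\sqrt2\,\pi^2)^{1/3}$.
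\end{corollary}

Behind Theorem~\ref{thm:main} lies a formula for the \emph{heterotopic energy}
\[
\Ehet(u,\beta)\coloneqq\inf\Bigl\{\liminf_{j\to\infty}\,[v_j]^p\Bigm| v_j\in\beta\text{ and }v_j\to u\text{ almost everywhere}\Bigr\}.
\]

\begin{theorem}\label{thm:het}
If $u\in\W^{s,p}(\M,\N)$ belongs to the class $\alpha$, then for every class $\beta$,
\[
\Ehet(u,\beta)=[u]^p+\Edisp(\alpha,\beta).
\]
\end{theorem}

For $s=1$ this is the main result of \cite{DVS}. Related decompositions for minimizing sequences can be found in \cite{DK} for $s=1$, in \cite{MS} for $s<1$, and in \cite{HJL} for $p=2$ and $m$ even.

For $s\ne1$, the value of $\Etop$ is hard to find even for spheres. Mironescu \cite{Mi} asked whether the least energy of self-maps of degree one is attained. On the circle this is classical for $s=1/2$. Martino, Mazowiecka and Schikorra \cite{MMS} showed that the identity is a minimizer when $s$ is close to $1/2$ and is not one when $s<1/8$. Our last result settles the range $1/4\le s<1$ in every degree.

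\begin{theorem}\label{thm:circle}
Let $\M=\N=\Sp^1$ and $1<p\le4$. For every $u\in\W^{1/p,p}(\Sp^1,\Sp^1)$,
\[
\iint_{\Sp^1\times\Sp^1}\frac{|u(x)-u(y)|^p}{|x-y|^2}\dif x\dif y\ge\kappa_p\,|\deg u|,
\qquad \kappa_p\coloneqq\frac{4\pi^2\,\Gamma(p-1)}{\Gamma(p/2)^2},
\]
with equality for finite Blaschke products and their conjugates. Consequently, $\Dist(d_1,d_2)^p=\kappa_p|d_1-d_2|$.
\end{theorem}

The upper estimate in Theorem~\ref{thm:main} comes from inserting a bubble. For the lower estimate, we start from the \emph{oscillatory pinning} of Frank and Ivanisvili \cite{FI}, which has one-dimensional precursors in \cite{BMS,Sh}. If $F_j$ oscillates rapidly with a small amplitude around $f$, and if $F_j+h_j$ takes its values in the sphere with $[h_j]$ bounded, then $h_j\to0$. One can then remove the oscillations and project $f+h_j$ on the sphere.

Two parts of this scheme fail in our setting. First, a general target may contain flat or congruent pieces, so that $h_j$ need not tend to $0$. Large oscillations would prevent this, but they could no longer be removed. We use instead a sequence of constrained problems, in which $h$ must translate a ball of $\N$ of radius $r$ into $\N$. The constraint itself allows us to remove oscillations of amplitude $r$ without any error, and these oscillations double the radius. Once $r$ exceeds the diameter of $\N$, we have $h=0$. Second, when $s>1$, the projection on $\N$ may increase the seminorm by a fixed factor, however close to $\N$ the mapping is. We therefore prove a bubbling theorem for mappings with values \emph{near} $\N$, and deduce from it that the topological energy is stable under a thickening of the target.

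We do not treat the endpoint $p=1$, where points have positive capacity, and we do not know whether Theorem~\ref{thm:circle} holds for $4<p\le8$.

\section{Homotopy classes in critical Sobolev spaces}

\subsection{Averages and homotopy classes}
The norm $\|\cdot\|_{L^p}+[\cdot]$ on $\W^{s,p}(\M,\R^\nu)$ is equivalent to the one defined by charts. We shall use the continuity of composition \cite{BM}: if $\Phi$ is smooth, then, on $\M$ or on a bounded smooth domain,
\begin{equation}\label{eq:comp}
v_j\to v\text{ in }\W^{s,p}\ \text{ and }\ \sup_j\|v_j\|_{L^\infty}<\infty\quad\Longrightarrow\quad\Phi\circ v_j\to\Phi\circ v\text{ in }\W^{s,p}.
\end{equation}
Let $\Wd$ be the space of \emph{bounded} maps $\omega\colon\R^m\to\R^\nu$ with $[\omega]<\infty$. We recall two standard properties.

\begin{lemma}\label{lem:linear}
Every $\omega\in\Wd$ is a limit of maps in $C_c^\infty$ for the seminorm $[\cdot]$, and
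\[
\Bigl\|\omega-\fint_{B_1}\omega\Bigr\|_{\W^{s,p}(B_4)}\le C[\omega].
\]
\end{lemma}

\begin{proof}
Let $\omega_R$ be the convolution of $\omega$ at scale $R$ with a compactly supported smooth kernel of integral $1$ whose moments of orders $1,\dots,k$ vanish. Then $\|\omega-\omega_R\|_{L^p}\le CR^s[\omega]$, and $[\omega_R]\to0$ as $R\to\infty$ because $p>1$. Since $\omega-\omega_R\in\W^{s,p}(\R^m)$, the first assertion follows. Since $sp=m$, we also get $\|\D^i(\omega_R-\omega_{2R})\|_{L^\infty}\le CR^{-i}[\omega]$. Summing over dyadic $R\ge1$ and using that $\omega$ is bounded gives $\|\D^i\omega_1\|_{L^\infty}\le C_i[\omega]$ for $i\ge1$. The second assertion follows by writing $\omega=\omega_1+(\omega-\omega_1)$.
\end{proof}

For a map $v$ on $\M$ or on $\R^m$, we consider the averages and mean oscillations on geodesic balls,
\[
V(x,t)\coloneqq\fint_{B_t(x)}v,\qquad\osc(v;x,t)\coloneqq\fint_{B_t(x)}|v-V(x,t)|.
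\]
By Lemma~\ref{lem:linear} and scaling,
\begin{equation}\label{eq:bmo}
\osc(\omega;x,t)\le C[\omega]\qquad\text{for }\omega\in\Wd .
\end{equation}
The same bound holds with the full norm on $\M$, and for balls contained in a bounded smooth domain. By the density of smooth maps, the oscillation of $v\in\W^{s,p}(\M,\R^\nu)$ tends to $0$ uniformly as $t\to0$. Similarly, that of $\omega\in\Wd$ tends to $0$ as $(x,t)$ leaves the compact subsets of $\R^m\times(0,\infty)$.

Let $\N_\rho$ be the closed $\rho$-neighbourhood of $\N$, so that $\N_0=\N$. We fix $\delta>0$ and a smooth map $\Pi\colon\R^\nu\to\R^\nu$ which is the nearest-point projection on $\N_{3\delta}$. If $v$ takes its values in $\N_\delta$, we call $(x,t)$ \emph{singular} when $\osc(v;x,t)\ge\delta$. At all other points, $V(x,t)\in\N_{2\delta}$.

The class of $v\in\W^{s,p}(\M,\N_\delta)$ is the homotopy class of $\Pi\circ V(\cdot,t)$ for small $t$, as in \cite{BN}. The class of a map $\omega\in\Wd$ with values in $\N_\delta$ is the free homotopy class of $\Pi\circ V$ on the boundary of the box
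\[
K_R\coloneqq\bar B_R\times[1/R,R],
\]
where $R$ is so large that all singular points are interior to $K_R$. If $\omega$ is continuous and has a limit at infinity, this is the usual class of $\Pi\circ\omega$, for a suitable orientation of $\partial K_R$. By \eqref{eq:bmo}, classes are locally constant for the convergence in $\W^{s,p}(\M)$, and for the convergence in $[\cdot]$ and $L^1_{\mathrm{loc}}$ on $\R^m$. Mollifying, projecting and using \eqref{eq:comp} shows that smooth maps are dense in $\W^{s,p}(\M,\N)$. We allow maps in place of their classes as arguments of $\Etop$ and $\Edisp$.

The next lemma uses mollification with a variable radius, as in \cite{SU}.

\begin{lemma}\label{lem:support}
Let $0\le\rho<\delta$, let $0<\varepsilon\le\delta-\rho$, and let $\omega\in\Wd$ take its values in $\N_\rho$. There is a smooth map $\tilde\omega\colon\R^m\to\N_{\rho+\varepsilon}$ in the class of $\omega$, constant near infinity, with $[\tilde\omega-\omega]\le\varepsilon$. If $\rho=0$, one can take $\tilde\omega$ with values in $\N$; in that case,
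\begin{equation}\label{eq:admissible}
\Etop(\omega)\le[\omega]^p .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty(\R^m,[0,1/4])$ with $|\D\psi|\le1/2$, which vanishes on $B_1$ and is a positive constant outside $B_2$. Choose $\chi\in C_c^\infty(B_3,[0,1])$ equal to $1$ on $B_2$. Define
\[
T\omega(x)\coloneqq\chi(x)\fint_{B_1}\omega\bigl(x+\psi(x)z\bigr)\dif z+(1-\chi(x))\fint_{B_1}\omega .
\]
The maps $x\mapsto x+\psi(x)z$ are diffeomorphisms with bounds uniform in $z\in B_1$, and $T$ preserves constants. Hence $[T\omega]\le C[\omega]$ by Lemma~\ref{lem:linear}.

Set $\omega^R\coloneqq\omega(R\,\cdot)$, $b_R\coloneqq\fint_{B_1}\omega^R$ and $A\coloneqq B_4\setminus\bar B_{1/2}$. As $R\to\infty$,
\begin{equation}\label{eq:cutoff}
\|\omega^R-b_R\|_{\W^{s,p}(A)}\to0\qquad\text{and}\qquad[T\omega^R-\omega^R]\to0 .
\end{equation}
Indeed, both quantities are seminorms in $\omega$ bounded by $C[\omega]$ uniformly in $R$, and they tend to $0$ when $\omega\in C_c^\infty$.

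On $B_1$, we have $T\omega^R=\omega^R$. On $B_2\setminus B_1$, $T\omega^R$ is a value of $\omega^R$ or its average on a ball contained in $A$, where the oscillation tends to $0$ uniformly by \eqref{eq:cutoff}. Outside $B_2$, $T\omega^R-b_R\to0$ uniformly, and $\dist(b_R,\N_\rho)\to0$. Thus $\dist(T\omega^R,\N_\rho)\to0$ uniformly. The map $(T\omega^R)(\cdot/R)$ equals $\omega$ on $B_R$, is constant outside $B_{3R}$, and converges to $\omega$ in $[\cdot]$. For large $R$ it is in the class of $\omega$, and a mollification gives $\tilde\omega$.

If $\rho=0$, take a sequence of radii along which $b_R\to b\in\N$. By \eqref{eq:cutoff}, $T\omega^R\to b$ in $\W^{s,p}(B_4\setminus\bar B_{3/4})$. By \eqref{eq:comp}, $\Pi\circ T\omega^R-T\omega^R\to0$ in the same space. This difference vanishes on $B_1$ and is constant outside $B_3$, so its seminorm on $\R^m$ tends to $0$. We may therefore replace $T\omega^R$ by $\Pi\circ T\omega^R$, and then mollify and project.
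\end{proof}

Energies at separated scales add up. Below, a neighbourhood of a point $a$ is identified with a neighbourhood of $0\in\R^m$ by normal coordinates, and $\varphi_\lambda\coloneqq\varphi(\cdot/\lambda)$.

\begin{lemma}\label{lem:add}
Let $u$ be a map on $\M$ or on $\R^m$ with $[u]<\infty$, and let $\varphi\in C_c^\infty(\R^m,\R^\nu)$. Then $[u+\varphi_\lambda]^p\to[u]^p+[\varphi]^p$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
In the coordinates, $\D^k\varphi_\lambda=\lambda^{-k}\Phi^\lambda(\cdot/\lambda)$, where the maps $\Phi^\lambda$ have a fixed compact support and converge in $C^1$ to $\D^k\varphi$, with $\R^m$ identified with the tangent space at $a$. A change of variables gives $[\varphi_\lambda]\to[\varphi]$; when $\theta>0$, the pairs with one point outside a fixed neighbourhood of $a$ contribute $O(\lambda^{\theta p})$. Now $[u]$ is the $L^p$ norm of an expression which is linear in $u$, and this expression tends to $0$ almost everywhere for $\varphi_\lambda$. The Brezis--Lieb lemma \cite{BL} gives the conclusion.
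\end{proof}

\subsection{The topological energy}
We write $\pi_m(\N,b)$ additively, also when $m=1$. The following properties are proved for $s=1$ in \cite{DVS}.

\begin{proposition}\label{prop:top}
Let $\sigma,\tau\in\pi_m(\N,b)$.
\begin{enumerate}
\item[(i)] The infimum defining $\Etop(\sigma)$ can be restricted to maps that equal $b$ near infinity and represent $\sigma$ in $\pi_m(\N,b)$.
\item[(ii)] $\Etop(-\sigma)=\Etop(\sigma)$ and $\Etop(\sigma+\tau)\le\Etop(\sigma)+\Etop(\tau)$.
\item[(iii)] There is $\eta>0$ such that $[\omega]^p\ge\eta$ for every $\omega\in\Wd$ with values in $\N_\delta$ that has a singular point. In particular, this holds when the class of $\omega$ is nontrivial.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\omega_0$ be a competitor with value $b_0$ at infinity. Let $\zeta\colon[0,1]\to\N$ be a smooth path from $b$ to $b_0$ that transports the class of $\omega_0$ to $\sigma$. Fix a radial $\chi\in C_c^\infty(\R^m,[0,1])$ equal to $1$ near $0$. For $1\le i\le n$, the maps
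\[
\varphi^i\coloneqq\zeta\Bigl(\frac{i-1+\chi}{n}\Bigr)-\zeta\Bigl(\frac{i-1}{n}\Bigr)
\]
satisfy $[\varphi^i]\le C/n$. If $\lambda_1\gg\dots\gg\lambda_{n+1}$, then
\[
\omega\coloneqq b+\sum_{i=1}^n\varphi^i_{\lambda_i}+(\omega_0-b_0)_{\lambda_{n+1}}
\]
takes its values in $\N$ and represents $\sigma$. By Lemma~\ref{lem:add}, the scales can be chosen so that $[\omega]^p\le[\omega_0]^p+C'n^{1-p}$. We let $n\to\infty$.

(ii) For the equality, compose with a reflection. For the inequality, take competitors as in (i), insert one of them at a small scale where the other equals $b$, and use Lemma~\ref{lem:add}.

(iii) This follows from \eqref{eq:bmo}. In the absence of singular points, $\Pi\circ V$ extends continuously to the whole box, and the class is trivial.
\end{proof}

\subsection{The disparity energy}\label{sec:disp}
Let $u_t$ be a homotopy and $a_t$ a path in $\M$. Moving an inserted bubble along $a_t$ shows that $u_1\#\sigma$, formed at $a_1$, is homotopic to $u_0\#\sigma'$, formed at $a_0$. Here $\sigma'$ is the transport of $\pm\sigma$ along $t\mapsto u_t(a_t)$, the sign depending on the local orientations (see \cite[\S4.1]{DVS}). Since $\Etop(\sigma')=\Etop(\sigma)$, the disparity energy does not depend on $u$, on $a$, or on the orientation at $a$.

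Assume that continuous maps $u$ and $v$ agree outside a ball $B$. Then $v$ is homotopic to $u\#\sigma$, where $\sigma$ is, up to orientation, freely homotopic to the map on the sphere $B\cup_{\partial B}B$ given by $u$ on one half and by $v$ on the other. In particular, if $\M=\Sp^m$ and $b$ is a constant map, then
\begin{equation}\label{eq:spheredisp}
\Edisp(b,v)=\Etop(v).
\end{equation}

\begin{proposition}\label{prop:disp}
\begin{enumerate}
\item[(i)] $\Edisp$ is symmetric and satisfies the triangle inequality.
\item[(ii)] $\Edisp(\alpha,\beta)<\infty$ if and only if $\alpha$ and $\beta$ are homotopic on the $(m-1)$-dimensional skeleton.
\item[(iii)] Let $K^1,\dots,K^I$ be disjoint subsets of $\M\times(t_1,t_0)$, each the product of a closed coordinate ball and a closed interval. If $H$ is a continuous map into $\N$, defined on the complement in $\M\times[t_1,t_0]$ of their interiors, then
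\[
\Edisp\bigl(H(\cdot,t_0),H(\cdot,t_1)\bigr)\le\sum_{i=1}^I\Etop\bigl(H|_{\partial K^i}\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Insert a second bubble next to the first one, at a point where the map still equals $u(a)$. Then $(u\#\sigma)\#\tau$ is homotopic to $u\#(\sigma+\tau)$, and Proposition~\ref{prop:top}(ii) applies.

(ii) A bubble can be inserted inside an $m$-dimensional simplex. Conversely, if the classes agree on the skeleton, the homotopy extension property gives representatives that are equal on it. They differ on finitely many simplices, and we use (i).

(iii) By composing $H$ with retractions, we may replace each box by any smaller box inside it. We can thus assume that the boxes have disjoint projections on $[t_1,t_0]$, and by (i) it suffices to consider one box $B\times[t,t']$. The map $H(\cdot,t')$ is homotopic to a map that equals $H(\cdot,t)$ outside $B$ and is given on $B$ by the values of $H$ on the lateral and top faces. The observation preceding \eqref{eq:spheredisp} concludes the proof.
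\end{proof}

\section{Upper estimates}

\begin{proposition}\label{prop:upper}
If $f\in\W^{s,p}(\M,\N)$ belongs to $\alpha$, then
\[
\inf_{g\in\beta}\,[f-g]^p\le\Edisp(\alpha,\beta)\qquad\text{and}\qquad\Ehet(f,\beta)\le[f]^p+\Edisp(\alpha,\beta).
\]
\end{proposition}

\begin{proof}
Assume that the disparity is finite, and let $\varepsilon>0$ and $a\in\M$. There is a smooth $\tilde f\in\alpha$, constant near $a$, with $\|f-\tilde f\|_{\W^{s,p}}\le\varepsilon$. Indeed, by density we may assume that $f$ is smooth. If $\chi\in C_c^\infty(\R^m)$ equals $1$ near $0$, then $\chi_\lambda\,(f(a)-f)$ has norm $O(\lambda)$ by scaling, and \eqref{eq:comp} allows us to take $\tilde f=\Pi\bigl(f+\chi_\lambda(f(a)-f)\bigr)$ with $\lambda$ small.

Let $b=\tilde f(a)$. By Proposition~\ref{prop:top}(i), there is a smooth map $\omega$, equal to $b$ near infinity, such that $[\omega]^p\le\Edisp(\alpha,\beta)+\varepsilon$ and $g^\lambda\coloneqq\tilde f+(\omega-b)_\lambda$ belongs to $\beta$ for small $\lambda$. As $\lambda\to0$, we have $g^\lambda\to\tilde f$ almost everywhere and, by Lemma~\ref{lem:add},
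\[
[g^\lambda-\tilde f]\to[\omega],\qquad[g^\lambda]^p\to[\tilde f]^p+[\omega]^p .
\]
We let $\varepsilon\to0$, using a diagonal sequence for the second inequality.
\end{proof}

\section{Bubbling}

The following theorem applies to mappings with values near the target, and it measures the energy of their difference with a fixed smooth map.

\begin{theorem}\label{thm:bubbling}
Let $f\in C^\infty(\M,\R^\nu)$, and let $(h_j)$ be bounded in $\W^{s,p}(\M,\R^\nu)$ and converge almost everywhere to $h$. Assume that $v_j\coloneqq f+h_j$ takes its values in $\N_{\rho_j}$, where $\rho_j\le\delta$ and $\rho_j\to\rho$. Then there are maps $\omega_1,\dots,\omega_I\in\Wd$ with values in $\N_\rho$ such that
\begin{equation}\label{eq:energy}
[h]^p+\sum_{i=1}^I[\omega_i]^p\le\liminf_{j\to\infty}\,[h_j]^p
\end{equation}
and, along a subsequence,
\begin{equation}\label{eq:topology}
\Edisp(f+h,v_j)\le\sum_{i=1}^I\Etop(\omega_i).
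\end{equation}
\end{theorem}

We combine the extraction of profiles from concentration-compactness with the study of the singular points of the extension by averages, as in \cite{BBM,VS}.

\begin{proof}
We may assume that $[h_j]$ converges, and we pass to subsequences freely.

\emph{Step 1: profiles.} A \emph{frame} is a sequence $(a_j,r_j)$ with $a_j\to a\in\M$ and $r_j\to0$. We work in normal coordinates centred at $a$. After multiplication by a fixed cutoff function, $v_j$ is bounded in $\W^{s,p}(\R^m)\cap L^\infty$. By dilation invariance and Lemma~\ref{lem:linear}, the maps $\xi\mapsto v_j(a_j+r_j\xi)$ are bounded in $\W^{s,p}(B_R)$ for every $R$. A subsequence converges, weakly in these spaces and in $L^1_{\mathrm{loc}}$, to a \emph{profile} $\omega\in\Wd$ with values in $\N_\rho$. Hence
\begin{equation}\label{eq:averages}
V_j(a_j+r_j\xi,r_j\tau)\to\fint_{B_\tau(\xi)}\omega,\qquad\osc(v_j;a_j+r_j\xi,r_j\tau)\to\osc(\omega;\xi,\tau)
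\end{equation}
locally uniformly in $\R^m\times(0,\infty)$. Since $f$ is smooth, $h_j(a_j+r_j\xi)$ converges in the same way to $\omega-f(a)$. In the expression of $r_j^k\D^kh_j$ in these coordinates, the terms of lower order carry positive powers of $r_j$. Therefore
\begin{equation}\label{eq:derivatives}
r_j^k(\D^kh_j)(a_j+r_j\,\cdot)\to\D^k(\omega-f(a))
\end{equation}
weakly in $L^p_{\mathrm{loc}}$. When $\theta>0$, the convergence is strong by Rellich's theorem, and we may assume that it holds almost everywhere.

Set $\Delta\bigl((x,t),(y,r)\bigr)\coloneqq t/r+r/t+|x-y|/r$. Two frames are \emph{separated} if $\Delta$ tends to infinity along them; this relation is symmetric.

\emph{Step 2: the profiles of pairwise separated frames $(a_j^i,r_j^i)$, $1\le i\le I$, satisfy \eqref{eq:energy}.} Fix $R>1$, and let $B_j^i$ be the coordinate ball with centre $a_j^i$ and radius $Rr_j^i$.

If $\theta>0$, the sets
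\[
\{(x,y)\mid |x-y|\ge1/R\}\qquad\text{and}\qquad\{(x,y)\in B_j^i\times B_j^i\mid |x-y|\ge r_j^i/R\},\quad 1\le i\le I,
\]
are pairwise disjoint for large $j$. We restrict the integral in \eqref{eq:seminorm} to their union. We apply Fatou's lemma on the first set and, after rescaling and using \eqref{eq:derivatives}, on each of the others. Letting $R\to\infty$ gives \eqref{eq:energy}.

If $\theta=0$, we may assume that all ratios $r_j^l/r_j^i$ converge in $[0,\infty]$. The sets
\[
\M\setminus\bigcup_lB_j^l\qquad\text{and}\qquad B_j^i\setminus\bigcup_{l\,:\,r_j^l/r_j^i\to0}B_j^l,\quad 1\le i\le I,
\]
are pairwise disjoint for large $j$. In each of them, the removed part has vanishing measure at the corresponding scale. Since $p>1$, multiplying by their indicator functions does not change the weak limits in $L^p(\M)$ and in $L^p(B_R)$. We conclude by weak lower semicontinuity, and let $R\to\infty$.

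\emph{Step 3: choice of the frames.} Let $v=f+h$, and choose $t_0>0$ such that $\osc(v;x,t)\le\delta/2$ for all $x\in\M$ and $t\le t_0$. Let $\Sigma_j$ be the set of singular points of $v_j$ in $\M\times(0,t_0]$. Since $v_j\to v$ in $L^1$, the heights of these points tend to $0$ uniformly.

Starting from $I=0$, suppose that $I$ separated frames have been chosen. If, along a subsequence, there are points of $\Sigma_j$ forming a frame separated from all of them, we add this frame. By \eqref{eq:averages}, $(0,1)$ is a singular point of its profile, whose energy is thus at least $\eta$ by Proposition~\ref{prop:top}(iii). By Step~2, the process stops. At that stage,
\[
\min_{1\le i\le I}\Delta\bigl((x,t),(a_j^i,r_j^i)\bigr)
\]
is bounded over $(x,t)\in\Sigma_j$, uniformly for large $j$; if $I=0$, then $\Sigma_j$ is empty for large $j$. For $R$ large enough and all large $j$, the set $\Sigma_j$ is therefore covered by the interiors of the boxes
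\[
K_j^i\coloneqq\{(a_j^i+r_j^i\xi,r_j^i\tau)\mid(\xi,\tau)\in K_R\}.
\]
We also take $R$ so large that the singular points of all the profiles are interior to $K_R$. For large $j$, these boxes are disjoint and lie below the height $t_0$.

\emph{Step 4: proof of \eqref{eq:topology}.} Choose $t_j\in(0,t_0)$ below all the boxes, and apply Proposition~\ref{prop:disp}(iii) to $H=\Pi\circ V_j$ on $\M\times[t_j,t_0]$. The map $H(\cdot,t_j)$ is in the class of $v_j$. Since $V_j(\cdot,t_0)\to V(\cdot,t_0)$ uniformly, $H(\cdot,t_0)$ is in the class of $v$ for large $j$. By \eqref{eq:averages}, the restriction of $H$ to $\partial K_j^i$ is in the class of $\omega_i$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:het}]
The upper bound is in Proposition~\ref{prop:upper}. For the lower bound, apply Theorem~\ref{thm:bubbling} with $f=0$ and $\rho_j=0$ to a subsequence that realizes a finite lower limit, and use \eqref{eq:admissible}.
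\end{proof}

We next show that one gains little energy by leaving the target slightly.

\begin{proposition}\label{prop:stable}
For all $\Lambda,\varepsilon>0$, there is $\rho\in(0,\delta)$ such that every $\omega\in\Wd$ with values in $\N_\rho$ and with $[\omega]^p\le\Lambda$ satisfies
\[
\Etop(\omega)\le(1+\varepsilon)[\omega]^p .
\]
\end{proposition}

\begin{proof}
Otherwise, there are maps $w_j\in\Wd$ with values in $\N_{1/j}$ such that $[w_j]^p\le\Lambda$ and $\Etop(w_j)>(1+\varepsilon)[w_j]^p$. Their classes are nontrivial, so we may assume that $[w_j]^p\to L\ge\eta$. By Lemmas~\ref{lem:support} and~\ref{lem:add}, we can transplant them to smooth maps $v_j\colon\Sp^m\to\N_{2/j}$ in the same free classes, which are constant outside a ball of radius $1/j$ and satisfy $[v_j]^p\to L$. A subsequence converges almost everywhere to a constant $b\in\N$. We apply Theorem~\ref{thm:bubbling} on $\Sp^m$, with $f=0$ and $\rho=0$. By \eqref{eq:spheredisp} and \eqref{eq:admissible}, along a subsequence,
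\[
\Etop(w_j)=\Edisp(b,v_j)\le\sum_i\Etop(\omega_i)\le\sum_i[\omega_i]^p\le L .
\]
This gives $(1+\varepsilon)L\le L$, a contradiction.
\end{proof}

\section{Lower estimate on the distance}

For $r\ge0$ and $y\in\N$, let $\bar B^\N_r(y)$ be the closed geodesic ball in $\N$, and let
\[
\mathcal T_r(y)\coloneqq\{z\in\R^\nu\mid\bar B_r^\N(y)+z\subset\N\}.
\]
The set $Z_r\coloneqq\{(y,z)\mid z\in\mathcal T_r(y)\}$ is closed. We have $\mathcal T_0(y)=\N-y$. If $r$ is at least the geodesic diameter of $\N$, then $\mathcal T_r(y)=\{0\}$, because a nonzero translation cannot map a compact set into itself.

Fix $\alpha$ and $\beta$. For a smooth $f\in\alpha$, we define
\[
\mathcal D_r(f)\coloneqq\inf\bigl\{[h]^p+\Edisp(f+h,\beta)\bigm| h\in\W^{s,p}(\M,\R^\nu),\ h\in\mathcal T_r(f)\text{ almost everywhere}\bigr\},
\]
and we let $S_r$ be the supremum of $\mathcal D_r(f)$ over all smooth $f\in\alpha$. Taking $h=g-f$ with $g\in\beta$ gives the first of the following relations, and the triviality of $\mathcal T_r$ gives the second:
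\begin{equation}\label{eq:ends}
S_0\le\Dist(\alpha,\beta)^p,\qquad S_r=\Edisp(\alpha,\beta)\quad\text{for large }r .
\end{equation}
Increasing $r$ strengthens the constraint. The point of the next proposition is that it nevertheless does not increase the supremum.

\begin{proposition}\label{prop:doubling}
Assume that $S_0<\infty$.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, there is $\rho>0$ such that $S_\rho\le(1+\varepsilon)S_0$.
\item[(ii)] For every $r>0$, $S_{2r}\le S_r$.
\end{enumerate}
\end{proposition}

Our tool is the following variant of the oscillatory pinning of \cite{FI}.

\begin{lemma}\label{lem:pinning}
Let $f\in C^\infty(\M,\N)$ and $\rho>0$. There are smooth sections $X_j$ of $f^*T\N$ with $|X_j|\le\rho$ such that the maps $F_j\coloneqq\exp_f(X_j)$ have the following property. If $r\ge0$, if $h_j\in\mathcal T_r(F_j)$ almost everywhere, and if a subsequence of $(h_j)$ converges almost everywhere to $h$, then $h\in\mathcal T_{r+\rho}(f)$ almost everywhere.
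\end{lemma}

\begin{proof}
Let $(z_l)_{l\ge1}$ be dense in the closed unit ball of $\R^\nu$. Let $I_l$ be the union of the intervals $[n,n+1/2]$ over the integers $n\equiv2^{l-1}\pmod{2^l}$. Choose a smooth curve $\Gamma$, defined on $\R$ with values in the closed unit ball, such that $\Gamma=z_l$ on $I_l$ for every $l$. Let $\phi$ be a Morse function on $\M$, and let $P_y$ be the orthogonal projection on $T_y\N$. We set
\[
X_j(x)\coloneqq\rho\,P_{f(x)}\Gamma(j\phi(x)),\qquad y_l(x)\coloneqq\exp_{f(x)}\bigl(\rho\,P_{f(x)}z_l\bigr).
\]
Thus $F_j=y_l$ wherever $j\phi\in I_l$. The set $I_l$ is periodic, and $\phi$ pushes forward absolutely continuous measures to absolutely continuous measures. Hence $\mathbf 1_{I_l}(j\phi)\to2^{-l-1}$ weakly-$*$ in $L^\infty(\M)$. Since the maps $h_j$ are uniformly bounded, we have along the subsequence
\[
0=\int_\M\mathbf 1_{I_l}(j\phi)\,\dist\bigl((y_l,h_j),Z_r\bigr)\longrightarrow2^{-l-1}\int_\M\dist\bigl((y_l,h),Z_r\bigr).
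\]
For almost every $x$, it follows that $h(x)\in\mathcal T_r(y_l(x))$ for all $l$. The points $y_l(x)$ are dense in $\bar B_\rho^\N(f(x))$ and $Z_r$ is closed, so $h(x)\in\mathcal T_r(y)$ for every $y$ in this ball. The corresponding balls $\bar B_r^\N(y)$ cover $\bar B_{r+\rho}^\N(f(x))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
We treat both assertions together. For (i), we set $r=0$ and take $\rho$ from Proposition~\ref{prop:stable} with $\Lambda=S_0+1$. For (ii), we assume $S_r<\infty$ and set $\rho=r$ and $\varepsilon=0$. In both cases, we have to prove that
\begin{equation}\label{eq:goal}
\mathcal D_{r+\rho}(f)\le(1+\varepsilon)S_r
\end{equation}
for every smooth $f\in\alpha$.

Let $X_j$ and $F_j$ be given by Lemma~\ref{lem:pinning}. Since $F_j\in\alpha$, there are maps $h_j\in\W^{s,p}(\M,\R^\nu)$ with $h_j\in\mathcal T_r(F_j)$ almost everywhere and
\begin{equation}\label{eq:almost}
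[h_j]^p+\Edisp(F_j+h_j,\beta)\le S_r+1/j .
\end{equation}
They are bounded in $L^\infty$, and hence in $\W^{s,p}$. Along a subsequence, both terms on the left of \eqref{eq:almost} converge, and $h_j\to h$ almost everywhere. By Lemma~\ref{lem:pinning}, $h$ is admissible for $\mathcal D_{r+\rho}(f)$.

We now remove the oscillations while keeping $h_j$ fixed. For $t\in[0,1]$, the point $\exp_f(tX_j)$ lies at geodesic distance at most $\rho$ from $F_j$. The continuous path in $\W^{s,p}$ defined by
\[
t\longmapsto\exp_f(tX_j)+h_j
\]
therefore consists of maps with values in $\N_\rho$ in case (i). In case (ii), they take their values \emph{exactly} in $\N$, because $h_j\in\mathcal T_r(F_j)$. In both cases, $f+h_j$ and $F_j+h_j$ are in the same class.

We apply Theorem~\ref{thm:bubbling} to $f+h_j$. By \eqref{eq:energy} and \eqref{eq:almost}, the profiles satisfy $[\omega_i]^p\le S_r$. We thus have $\Etop(\omega_i)\le(1+\varepsilon)[\omega_i]^p$, by Proposition~\ref{prop:stable} in case (i) and by \eqref{eq:admissible} in case (ii). The triangle inequality for $\Edisp$, together with \eqref{eq:topology} and \eqref{eq:energy}, gives
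\begin{align*}
\mathcal D_{r+\rho}(f)&\le[h]^p+\Edisp(f+h,\beta)\\
&\le[h]^p+\sum_i\Etop(\omega_i)+\lim_{j\to\infty}\Edisp(F_j+h_j,\beta)\\
&\le(1+\varepsilon)\lim_{j\to\infty}\bigl([h_j]^p+\Edisp(F_j+h_j,\beta)\bigr).
\end{align*}
Now \eqref{eq:goal} follows from \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives $\Dist(\alpha,\beta)^p\le\Edisp(\alpha,\beta)$. For the converse, we may assume that the distance is finite. Given $\varepsilon>0$, Proposition~\ref{prop:doubling} and \eqref{eq:ends} give, for some $\rho>0$ and all large $n$,
\[
\Edisp(\alpha,\beta)=S_{2^n\rho}\le S_\rho\le(1+\varepsilon)S_0\le(1+\varepsilon)\Dist(\alpha,\beta)^p .
\]
We let $\varepsilon\to0$. The remaining assertions follow from Proposition~\ref{prop:disp}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:spheres} and~\ref{cor:hopf}]
The degree and the Hopf invariant are additive under the insertion of a bubble, so the disparity energy equals $\Etop(|d_1-d_2|)$.

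For self-maps of $\Sp^m$, Proposition~\ref{prop:top}(ii) gives $\Etop(d)\le|d|\,\Etop(1)$. The reverse bound follows from the estimate $|\deg\omega|\le C[\omega]^p$. For $s<1$, this estimate is proved in \cite{BBM} on the sphere, and it passes to $\R^m$ by conformal invariance. For $s\ge1$, it follows from Kronecker's formula and the Gagliardo--Nirenberg inequality $\int_{\R^m}|\D\omega|^m\le C\|\omega\|_{L^\infty}^{m-p}[\omega]^p$ \cite{BM}.

For maps from $\Sp^3$ to $\Sp^2$, conformal invariance and Lemma~\ref{lem:support} show that $\mathfrak E^{1,3}_{\mathrm{top}}(d)$ is the least $3$-energy on $\Sp^3$ with Hopf invariant $d$. It is comparable to $|d|^{3/4}$ \cite{Ri}. For $d=1$, it is attained by the Hopf fibration \cite{WZ}, whose energy is $8^{3/2}\cdot2\pi^2=32\sqrt2\,\pi^2$.
\end{proof}

\section{The topological energy of the circle}

We identify $\Sp^1$ with the boundary of the unit disc $\mathbb D\subset\mathbb C$, and we write $\mathcal E_p(u)$ for the double integral in Theorem~\ref{thm:circle}. A classical evaluation gives $\mathcal E_p(\mathrm{id})=\kappa_p$; in particular $\kappa_4=8\pi^2$. We first treat the case $p=4$, and then obtain all smaller exponents by averaging over M\"obius transformations of the target.

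\begin{lemma}\label{lem:four}
If $u\in C^\infty(\Sp^1,\Sp^1)$, then $\mathcal E_4(u)\ge8\pi^2\deg u$, with equality for finite Blaschke products.
\end{lemma}

\begin{proof}
Let $\hat u_n$ be the Fourier coefficients of $u$, and let $N(u)\coloneqq\sum_{n<0}|n||\hat u_n|^2$. The classical formulas $\mathcal E_2(u)=4\pi^2\sum|n||\hat u_n|^2$ and $\deg u=\sum n|\hat u_n|^2$ give $\mathcal E_2(u)=4\pi^2(\deg u+2N(u))$. For $a,b\in\Sp^1$, we have $|a-b|^4=4|a-b|^2-|a^2-b^2|^2$. Therefore
\[
\mathcal E_4(u)=4\mathcal E_2(u)-\mathcal E_2(u^2)=8\pi^2\bigl(\deg u+4N(u)-N(u^2)\bigr).
\]
Let $P_+$ and $P_-$ be the projections of $L^2(\Sp^1)$ on the nonnegative and the negative frequencies. Then $N(u)$ is the squared Hilbert--Schmidt norm of the Hankel operator $P_-uP_+$. Since multiplication by $u$ is unitary, the identity
\[
P_-u^2P_+=(P_-uP_+)(P_+uP_+)+(P_-uP_-)(P_-uP_+)
\]
gives $N(u^2)\le4N(u)$. For a Blaschke product, $N(u)=N(u^2)=0$.
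\end{proof}

For $z\in\mathbb D$, let $\phi_z(a)\coloneqq(a-z)/(1-\bar za)$.

\begin{lemma}\label{lem:average}
If $1<p<4$, there is a finite positive measure $\mathfrak m$ on $\mathbb D$ such that, for all $a,b\in\Sp^1$,
\[
|a-b|^p=\int_{\mathbb D}|\phi_z(a)-\phi_z(b)|^4\dif\mathfrak m(z).
\]
\end{lemma}

\begin{proof}
We endow $\mathbb D$ with the hyperbolic metric of curvature $-1$ and its Laplacian $\Delta$. Fix $a\ne b$, and let $t(z)$ be the signed distance from $z$ to the geodesic with endpoints $a$ and $b$. Then
\begin{equation}\label{eq:chord}
|\phi_z(a)-\phi_z(b)|=2/\cosh t(z).
\end{equation}
On functions of $t$, we have $\Delta=\partial_t^2+\tanh t\,\partial_t$, and the heat semigroup is a contraction on $L^1(\R,\cosh t\dif t)$. For $q>1$, let $k_q\coloneqq c_q\cosh^{-q}t$ be normalized to have integral $1$ in this space, and let $\lambda_q\coloneqq q(q-1)$. A direct computation gives $(\lambda_q-\Delta)\cosh^{-q}t=q^2\cosh^{-q-2}t$. By the normalization and the uniqueness of bounded solutions,
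\begin{equation}\label{eq:resolvent}
k_q=R_qk_{q+2},\qquad\text{where}\quad R_q\coloneqq\lambda_q(\lambda_q-\Delta)^{-1}=\int_0^\infty\lambda_qe^{-\lambda_q\tau}e^{\tau\Delta}\dif\tau .
\end{equation}
For $j\ge0$, set $\vartheta_j\coloneqq\lambda_{p+2j}/\lambda_{4+2j}\in(0,1)$ and $Q_j\coloneqq\vartheta_j\,\mathrm{Id}+(1-\vartheta_j)R_{p+2j}$. The resolvent identity gives $Q_jR_{4+2j}=R_{p+2j}$. All these operators commute, so \eqref{eq:resolvent} yields
\[
Q_0\cdots Q_{n-1}k_4-k_p=R_pR_{p+2}\cdots R_{p+2n-2}\,(k_{4+2n}-k_{p+2n}).
\]
The probability densities $k_{p+2n}$ concentrate at $t=0$, and $k_{4+2n}$ is the normalized product of $k_{p+2n}$ and the bounded continuous function $\cosh^{p-4}t$. Hence $k_{4+2n}-k_{p+2n}\to0$, and $Q_0\cdots Q_{n-1}k_4\to k_p$, in $L^1(\R,\cosh t\dif t)$.

On the other hand, $Q_j=\mathbb E\,e^{\tau_j\Delta}$, where the random time $\tau_j$ is $0$ with probability $\vartheta_j$ and is otherwise exponentially distributed with mean $1/\lambda_{p+2j}$. Take these times independent. Since $\sum_j1/\lambda_{p+2j}<\infty$, their sum $\tau$ is almost surely finite, and $Q_0\cdots Q_{n-1}k_4\to\mathbb E\,e^{\tau\Delta}k_4$ pointwise. By continuity, $k_p=\mathbb E\,e^{\tau\Delta}k_4$ everywhere. At $z=0$, this expresses $k_p(0)$ as the integral of $k_4$ against a probability measure on $\mathbb D$ which does not depend on $a$ and $b$. We conclude by \eqref{eq:chord}.
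\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
By density and conjugation, we may assume that $u$ is smooth and $\deg u\ge0$. The case $p=4$ is Lemma~\ref{lem:four}. If $p<4$, Lemmas~\ref{lem:average} and~\ref{lem:four} give
\[
\mathcal E_p(u)=\int_{\mathbb D}\mathcal E_4(\phi_z\circ u)\dif\mathfrak m(z)\ge8\pi^2\,\mathfrak m(\mathbb D)\deg u .
\]
If $u$ is a finite Blaschke product, so is each $\phi_z\circ u$, and equality holds. Taking $u=\mathrm{id}$ shows that $8\pi^2\,\mathfrak m(\mathbb D)=\kappa_p$.

Finally, $\mathcal E_p$ is invariant under stereographic projection of the domain. By \eqref{eq:admissible}, we obtain $\mathfrak E^{1/p,p}_{\mathrm{top}}(d)=\kappa_p|d|$, and Corollary~\ref{cor:spheres} gives the distance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Lifting, degree, and distributional Jacobian revisited}, Comm. Pure Appl. Math. \textbf{58} (2005), 529--551.

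\bibitem{Br} H. Brezis, \emph{Some of my favorite open problems}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{34} (2023), 307--335.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. \textbf{1} (2001), 387--404.

\bibitem{BMS} H. Brezis, P. Mironescu and I. Shafrir, \emph{Distances between homotopy classes of $W^{s,p}(\Sp^N;\Sp^N)$}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016), 1204--1235.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. (N.S.) \textbf{1} (1995), 197--263.

\bibitem{DVS} A. Detaille and J. Van Schaftingen, \emph{Heterotopic energy for Sobolev mappings}, arXiv preprint (2025).

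\bibitem{DK} F. Duzaar and E. Kuwert, \emph{Minimization of conformally invariant energies in homotopy classes}, Calc. Var. Partial Differential Equations \textbf{6} (1998), 285--313.

\bibitem{FI} R. L. Frank and P. Ivanisvili, \emph{The distance between homotopy classes of Sobolev maps on spheres}, arXiv:2606.29382.

\bibitem{HJL} W. He, R. Jiang and L. Lin, \emph{Existence of polyharmonic maps in critical dimensions}, arXiv:1911.00849.

\bibitem{LS} S. Levi and I. Shafrir, \emph{On the distance between homotopy classes of maps between spheres}, J. Fixed Point Theory Appl. \textbf{15} (2014), 501--518.

\bibitem{MMS} D. Martino, K. Mazowiecka and A. Schikorra, \emph{Minimizing and non-minimizing degree one $W^{s,1/s}$-harmonic maps between spheres}, arXiv:2606.15644.

\bibitem{MS} K. Mazowiecka and A. Schikorra, \emph{Minimal $W^{s,\frac ns}$-harmonic maps in homotopy classes}, arXiv:2006.07138.

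\bibitem{Mi} P. Mironescu, \emph{Sobolev maps on manifolds: degree, approximation, lifting}, Contemp. Math. \textbf{446} (2007), 413--436.

\bibitem{Ri} T. Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$}, Comm. Anal. Geom. \textbf{6} (1998), 427--483.

\bibitem{RS} J. Rubinstein and I. Shafrir, \emph{The distance between homotopy classes of $S^1$-valued maps in multiply connected domains}, Israel J. Math. \textbf{160} (2007), 41--59.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{Sh} I. Shafrir, \emph{On the distance between homotopy classes in $W^{1/p,p}(\Sp^1;\Sp^1)$}, Confluentes Math. \textbf{10} (2018), 125--136.

\bibitem{VS} J. Van Schaftingen, \emph{Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps}, Adv. Nonlinear Anal. \textbf{9} (2020), 1214--1250.

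\bibitem{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\end{thebibliography}

\end{document}
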